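\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}

\title{A counting proof of the Parisian ruin formula\\
for spectrally negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loeffen, Czarna and Palmowski found the probability that a spectrally
negative L\'evy process ever stays below zero for longer than a given time
$r$. We give a short proof of their formula. The probability is proportional
to the mean number of such stays, and this mean can be read off from
Kendall's identity. One argument covers every starting point and both types
of path variation. It needs no Laplace inversion, overshoot law, excursion
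measure or approximation of the ruin time.

\medskip\noindent
\emph{Keywords:} Kendall's identity; L\'evy process; occupation time;
Parisian ruin.
\end{abstract}

\section{Introduction}

Consider a L\'evy process $X=\{X_t,t\geq0\}$ whose paths are c\`adl\`ag, have
no upward jumps and are not monotone. We write $\PP_x$ and $\EE_x$ for
probability and expectation when $X_0=x$, and drop the subscript if $x=0$.
For a delay $r>0$, the Parisian ruin time is
\[
\kappa_r=\inf\{t>r: t-g_t>r\},\qquad g_t=\sup\{0\leq s\leq t: X_s\geq0\},
\]
with $\inf\varnothing=\infty$ and $\sup\varnothing=0$. If $X$ is the surplus
of an insurer, then $\kappa_r<\infty$ means that some uninterrupted period of
deficit lasts longer than $r$.

Times of this kind come from the work of Chesney \emph{et al.}~\cite{CJY} on
barrier options. Dassios and Wu~\cite{DW} computed $\PP_x(\kappa_r<\infty)$
for Brownian motion with drift and for the classical risk process with
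exponential claims, and Czarna and Palmowski~\cite{CP} treated general $X$.
The compact formula stated below is due to Loeffen, Czarna and
Palmowski~\cite{LCP}. They decompose the path at its first passage below
zero and evaluate the resulting overshoot term by Laplace inversion in $r$.
For paths of unbounded variation this passage is immediate when $x=0$, and
the decomposition gives no information. They therefore move the recovery
level to $\varepsilon>0$ and resolve an indeterminate limit as
$\varepsilon\downarrow0$. Negative $x$ takes a further computation.

Several other derivations are known, all as part of more general results.
Loeffen \emph{et al.}~\cite{LPS} replace transforms in $r$ by Kolmogorov's
forward equation, but keep the two cases and the $\varepsilon$-approximation.
Li \emph{et al.}~\cite{LWW} unify the two cases through an auxiliary scheme
that alternates between discrete and continuous observation of $X$. Li and
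Zhou~\cite{LZ} avoid approximation for paths of unbounded variation by using
It\^o's excursion measure, transforms of weighted occupation times and
Laplace inversion. Closest in spirit to this note, Lkabous and
Palmowski~\cite{LP} follow Eg\'idio dos Reis~\cite{dR} and condition on the
geometrically distributed number of all negative excursions. That number can
be infinite in the unbounded variation case, so they too need the overshoot
term and the limit from~\cite{LCP}.

The purpose of this note is to prove the formula without any of these
devices. To state it, let $\psi(\theta)=\log\EE[\ee^{\theta X_1}]$, which is
finite for $\theta\geq0$. When $\EE[X_1]>0$, the scale function $W$ is the
function that vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$ and
satisfies $\int_0^\infty\ee^{-\theta x}W(x)\,\dd x=1/\psi(\theta)$ for
$\theta>0$.

\begin{theorem}[Loeffen, Czarna and Palmowski]\label{main}
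If $\EE[X_1]>0$, then for all $r>0$ and $x\in\mathbb R$,
\begin{equation}\label{formula}
\PP_x(\kappa_r<\infty)
=1-\EE[X_1]\,
\frac{\int_0^\infty W(x+z)\,z\,\PP(X_r\in\dd z)}
     {\int_0^\infty z\,\PP(X_r\in\dd z)}.
\end{equation}
\end{theorem}

The idea is to count only the negative excursions longer than $r$, and to
recognize them from their ends. Each of them contains exactly one instant at
which the time left until recovery equals $r$. Their mean number is therefore
an occupation density, and we never have to ask how an excursion begins. By
the Markov property, the ruin probability is a multiple of this mean, and
letting $x\to-\infty$ identifies the factor.

The ingredients have familiar sources. The count is the one behind the
residual lifetime formula of renewal theory. The passage from a mean number
to a probability is a last-exit argument, as in Chung~\cite{Chung}, and the
use of Kendall's identity for this problem is taken from~\cite{LCP}. The
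contribution here is the proof obtained by combining them.

Section~\ref{prelim} states the textbook facts that we use and proves one
elementary lemma. Section~\ref{proof} proves the theorem.
Section~\ref{examples}, on which the proof does not depend, records
by-products and two examples.

\section{Preliminaries}\label{prelim}

From now on $\EE[X_1]>0$, so that $X_t\to\infty$ almost surely. Thus $X$ is
transient, and the mean occupation time
\[
U_x(B)=\EE_x\int_0^\infty\ind_{\{X_t\in B\}}\,\dd t
\]
is finite for every bounded Borel set $B$; see \cite[Theorem~35.4]{Sato}. Put
\[
\tau_a^+=\inf\{t>0:X_t\geq a\},\qquad \tau_a^-=\inf\{t>0:X_t<a\}.
\]
The classical ruin probability $\rho(x)=\PP_x(\tau_0^-<\infty)$ is
non-increasing, equals $1$ for $x<0$, and is given by
\begin{equation}\label{ruin}
\rho(x)=1-\EE[X_1]W(x),\qquad x\in\mathbb R;
\end{equation}
see \cite[equation~(8.7)]{Kyp}. We use \eqref{ruin} only in the last line of
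the proof, to express the answer through $W$. Kendall's identity
\cite[Corollary~VII.3]{Bertoin} is the equality of measures
\begin{equation}\label{kendall}
\PP(\tau_z^+\in\dd r)\,\dd z=\frac zr\,\PP(X_r\in\dd z)\,\dd r,
\qquad r,z>0.
\end{equation}
Defining $\tau_z^+$ with a strict inequality makes no difference
in~\eqref{kendall}, because on each path the two versions differ for at most
countably many $z$.

The following lemma is known, with $c=1/\EE[X_1]$; it is a limiting case of
\cite[Corollary~8.9]{Kyp}. We do not need the value of $c$, and we include a
direct proof.

\begin{lemma}\label{occupation}
There is a finite constant $c$ such that $U_x(\dd y)=c\,\rho(x-y)\,\dd y$ for
all $x\in\mathbb R$.
\end{lemma}

\begin{proof}
Let $a<b$. Started from $x<y$, the process stays below $y$ until the finite
time $\tau_y^+$, at which it equals $y$. By the strong Markov property,
$U_x[a,b)\geq U_y[a,b)$, with equality if $y\leq a$. Writing $u(h)=U_0[0,h)$,
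we obtain
\[
U_x[a,b)\leq U_a[a,b)=u(b-a)\quad\text{for all $x$, with equality for
$x\leq a$.}
\]
The case $x=0<a$ reads $u(b)-u(a)=u(b-a)$. So $u$ is additive and monotone,
and hence $u(h)=ch$ for some constant $c$.

No time is spent in $[a,b)$ before $\tau_b^-$, and $X_{\tau_a^-}\leq a$ on
$\{\tau_a^-<\infty\}$. The strong Markov property at these two times
therefore gives
\[
c\,(b-a)\,\rho(x-a)\leq U_x[a,b)\leq c\,(b-a)\,\rho(x-b).
\]
Summed over a partition of $[a,b)$, these bounds become Riemann sums of the
monotone function $y\mapsto c\,\rho(x-y)$. Hence
$U_x[a,b)=c\int_a^b\rho(x-y)\,\dd y$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

By an \emph{excursion} we mean a maximal open interval
$(g,d)\subset(0,\infty)$ on which $X<0$. Since $X_t\to\infty$, all excursions
lie in a bounded random interval. By right-continuity, every $t$ with $X_t<0$
belongs to one of the countably many intervals $[g,d)$. Moreover $X_d=0$: the
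absence of upward jumps gives $X_d\leq0$, and $X_d<0$ would contradict
maximality.

Let $N_r$ be the number of excursions of length greater than $r$; it is
almost surely finite. As $X<0$ on $(g_t,t)$, and $g_t\leq g$ for $t\in(g,d)$,
we have $\{\kappa_r<\infty\}=\{N_r\geq1\}$. We write $X_r^+=\max(X_r,0)$.

\medskip\noindent
\emph{Step 1: the mean of $N_r$.} We claim that
\begin{equation}\label{mean}
\EE_x[N_r]=\frac cr\,\EE\bigl[X_r^+\rho(x+X_r)\bigr],
\qquad r>0,\ x\in\mathbb R.
\end{equation}
Let $R_t=\inf\{s>0:X_{t+s}\geq0\}$ be the time left until recovery. On an
excursion $(g,d)$ we have $R_t=d-t$. So for every Borel function $f\geq0$,
\begin{equation}\label{count}
\int_0^\infty f(r)N_r\,\dd r
=\sum_{(g,d)}\int_0^{d-g}f(r)\,\dd r
=\int_0^\infty f(R_t)\ind_{\{X_t<0\}}\,\dd t.
\end{equation}
Given $X_t=-z<0$, the variable $R_t$ is distributed as $\tau_z^+$ under
$\PP$. Taking expectations in \eqref{count} and applying Tonelli's theorem,
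Lemma~\ref{occupation} and then \eqref{kendall}, we get
\begin{align*}
\int_0^\infty f(r)\,\EE_x[N_r]\,\dd r
&=c\int_0^\infty\rho(x+z)\,\EE[f(\tau_z^+)]\,\dd z\\
&=\int_0^\infty f(r)\,\frac cr\,\EE\bigl[X_r^+\rho(x+X_r)\bigr]\,\dd r.
\end{align*}
Thus, for each $x$, \eqref{mean} holds for almost every $r$.

It holds for every $r$ because both sides are right-continuous. On the left,
$N_s\uparrow N_r$ as $s\downarrow r$. On the right, put
$L=\sup\{t\geq0:x+X_t<0\}$. The Markov property at time $r$ gives
\[
\EE\bigl[X_r^+\rho(x+X_r)\bigr]=\EE\bigl[X_r^+\ind_{\{L>r\}}\bigr].
\]
The process $X_r^+\ind_{\{L>r\}}$ has right-continuous paths, and it is
uniformly integrable on bounded time intervals since
$\EE[\ee^{X_r}]=\ee^{r\psi(1)}$. This proves \eqref{mean}.

\medskip\noindent
\emph{Step 2: from the mean to the probability.} The right end point of the
$k$th excursion longer than $r$ is a stopping time. It is finite exactly when
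$N_r\geq k$, and $X$ is then at $0$. Hence
\[
\PP_x(N_r=k)=\PP_x(N_r\geq k)\,\PP(N_r=0),\qquad k\geq1.
\]
Summing over $k$ and using \eqref{mean} yields
\begin{equation}\label{proportional}
\PP_x(\kappa_r<\infty)=\PP(N_r=0)\,\EE_x[N_r]
=C_r\,\EE\bigl[X_r^+\rho(x+X_r)\bigr],
\end{equation}
where $C_r=c\,\PP(N_r=0)/r$ does not depend on $x$.

\medskip\noindent
\emph{Step 3: the constant.} Let $x\to-\infty$ in \eqref{proportional}. The
left-hand side is at least $\PP(\sup_{t\leq r+1}X_t<-x)$, so it tends to $1$.
The right-hand side tends to $C_r\,\EE[X_r^+]$ by monotone convergence.
Therefore $C_r\,\EE[X_r^+]=1$, and
\begin{equation}\label{final}
\PP_x(\kappa_r<\infty)
=\frac{\EE\bigl[X_r^+\rho(x+X_r)\bigr]}{\EE[X_r^+]}.
\end{equation}
Substituting \eqref{ruin} gives \eqref{formula}. \qed

\section{Examples}\label{examples}

The proof also determines the constant $c$. Step~3 showed that
$c\,\PP(N_r=0)=r/\EE[X_r^+]$. As $r\to\infty$, we have $\PP(N_r=0)\to1$, and
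$\EE[X_r^+]/r\to\EE[X_1]$ by the law of large numbers in $L^1$. Hence
$c=1/\EE[X_1]$ and, with $X_r^-=\max(-X_r,0)$,
\begin{equation}\label{zero}
\PP(\kappa_r=\infty)=\frac{r\,\EE[X_1]}{\EE[X_r^+]},\qquad
\PP(\kappa_r<\infty)=\frac{\EE[X_r^-]}{\EE[X_r^+]},\qquad
\EE[N_r]=\frac{\EE[X_r^-]}{r\,\EE[X_1]}.
\end{equation}
Comparison with \eqref{formula} at $x=0$ gives $\EE[X_r^+W(X_r)]=r$. This
identity is part of \cite[Lemma~2]{LCP}, where it is an input to the proof;
here it is a consequence.

\subsection{Brownian motion}

Take $X_t=\mu t+\sigma B_t$, where $B$ is a standard Brownian motion and
$\mu,\sigma>0$. Then $\rho(x)=\ee^{-2\mu x/\sigma^2}$ for $x\geq0$, so the
dependence on $x$ factors out of \eqref{mean} and \eqref{final}. Put
$a=\mu\sqrt r/\sigma$, and let $\varphi$ and $\mathcal N$ be the standard
normal density and distribution function. Since
$\EE[X_r^\pm]=\sigma\sqrt r\,(\varphi(a)\pm a\mathcal N(\pm a))$, we obtain
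from \eqref{zero} that, for $x\geq0$,
\[
\PP_x(\kappa_r<\infty)=\ee^{-2\mu x/\sigma^2}\,
\frac{\varphi(a)-a\mathcal N(-a)}{\varphi(a)+a\mathcal N(a)},
\qquad
\EE_x[N_r]=\ee^{-2\mu x/\sigma^2}
\Bigl(\frac{\varphi(a)}a-\mathcal N(-a)\Bigr).
\]
The first expression is the one in \cite{DW} and \cite[Section~4.1]{LCP}. The
second is finite for every $r>0$ but diverges as $r\downarrow0$, which shows
the advantage of counting only the long excursions.

\subsection{Classical risk process with exponential claims}

Suppose that premiums come in at rate $\beta$ and that claims arrive at
Poisson rate $\eta$, with independent exponential sizes of mean $1/\alpha$,
where $\beta>\eta/\alpha$. Then
$\rho(x)=\frac{\eta}{\alpha\beta}\ee^{-(\alpha-\eta/\beta)x}$ for $x\geq0$.
The same factorization gives, as in \cite[Section~4.2]{LCP},
\[
\PP_x(\kappa_r<\infty)=\ee^{-(\alpha-\eta/\beta)x}\,
\frac{\EE[X_r^-]}{\EE[X_r^+]},\qquad x\geq0.
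\]
Now start from $x=-\beta r$. In \eqref{formula}, only the atom of $X_r$ at
$\beta r$ contributes to the numerator. Since $W(0)=1/\beta$, we find
\[
\PP_{-\beta r}(\kappa_r=\infty)=\ee^{-\eta r}\,\PP(\kappa_r=\infty).
\]
Indeed, survival requires that no claim arrives before time $r$, and the
first excursion then has length exactly $r$. From the same starting point,
ruin is certain under any shorter delay. So the ruin probability can jump as
a function of $r$, and the right-continuity used in Step~1 cannot be
strengthened to continuity.

\end{document}
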